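\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\greg}{\mathfrak{g}_{\mathrm{reg}}}
\newcommand{\gsing}{\mathfrak{g}_{\mathrm{sing}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sing}{\mathrm{Sing}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On the critical values of Mishchenko--Fomenko systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_a:\g\rightarrow\C^b$ be the Mishchenko--Fomenko system attached to a regular element $a$ of a complex semisimple Lie algebra $\g$. Crooks and R\"oser showed that the critical values of $F_a$ have codimension $1$ or $2$. Their proof rests on the flatness of $F_a$, and through it on the geometry of the nilpotent bicone. We give a short proof that replaces these results with a calculation in linear algebra: there is an explicit $(b-2)$-dimensional vector space of singular elements on which $F_a$ is generically an immersion. The same vector space determines the codimension in every case. It equals $2$ if $\g$ is a sum of copies of $\sln_2(\C)$ and $a$ is nilpotent, and it equals $1$ otherwise.
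\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Context and main results}
Let $\g\neq\{0\}$ be a complex semisimple Lie algebra of rank $r$ whose Borel subalgebras have dimension $b$. By shifting the arguments of invariant polynomials in the direction of a regular element $a\in\g$, Mishchenko and Fomenko \cite{MF} obtained a completely integrable system $F_a:\g\rightarrow\C^b$. Its critical locus was identified by Bolsinov \cite{Bolsinov} as
\[
\Sing^a:=\gsing+\C a,
\]
where $\gsing$ is the set of non-regular elements. The first main theorem in Crooks and R\"oser's study of $F_a$ measures the image of this locus \cite[Theorem 1.1]{CR1}. Our purpose is to give it a simpler proof.

\begin{thm}[Crooks--R\"oser]\label{Theorem: Main}
If $a\in\g$ is regular, then $\overline{F_a(\Sing^a)}$ has codimension $1$ or $2$ in $\C^b$.
\end{thm}

The substance of this theorem is the inequality $\dim\overline{F_a(\Sing^a)}\geq b-2$. It is deduced in \cite{CR1} from Veldkamp's theorem that $\gsing$ has codimension $3$ \cite{Veldkamp} and Moreau's theorem that $F_a$ is flat \cite{Moreau}. The deduction is brief, but flatness is a deep input. It comes from the results of Charbonnel and Moreau on the nilpotent bicone \cite{CM}, whose proofs involve jet schemes and motivic integration.

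The sequel \cite{CR2} takes another route when $a$ is not nilpotent, and shows the codimension to be $1$ in that case. It uses the local structure of $\gsing$ at subregular semisimple elements, together with results of Panyushev and Yakimova \cite{PY} that depend on the Jordan--Kronecker normal form. For nilpotent $a$, it treats $\sln_2(\C)$ and $\sln_3(\C)$ explicitly and relies on \cite{CR1} in general.

Our proof handles all regular $a$ at once and uses none of these results. We write down a vector space $V_\alpha\subseteq\gsing$ of dimension $b-2$, and check that the differential of $F_a\big\vert_{V_\alpha}$ is injective at one point. The check consists of taking a lowest-order term in the shift parameter and then inspecting the top and bottom components of a single bracket. The only outside ingredients are Sard's theorem and the classical facts of Kostant listed in Section \ref{Subsection: Classical}.

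Enlarging $V_\alpha$ to $V_\alpha+\C a$ then decides between the two codimensions.

\begin{thm}\label{Theorem: Exact}
Let $a\in\g$ be regular. The codimension of $\overline{F_a(\Sing^a)}$ in $\C^b$ is $2$ if $\g\cong\sln_2(\C)^{\oplus r}$ and $a$ is nilpotent. In all other cases it is $1$.
\end{thm}

This recovers the main theorem of \cite{CR2} and settles the nilpotent case left undecided there. We are not aware of an earlier proof of that case for general $\g$. In several types, the critical values have also been described through discriminants of spectral curves; see Brailov \cite{Brailov} and Konyaev \cite{Konyaev}.

Several of our devices come from earlier work. The relative position of $a$ and our base point is the one used in \cite[Section 3.2]{CR2}, and before that in \cite[Theorem 2.4]{PY}. The latter theorem shows $F_a$ to be complete on semisimple orbits, and is a close relative of our Proposition \ref{Proposition: Immersion}. Contraction along the principal grading goes back to Kostant, and is how Moreau \cite{Moreau} passes from nilpotent to arbitrary regular $a$. The space $V_\alpha$ is the solvable radical of a parabolic subalgebra of semisimple rank one, a familiar object in the theory of sheets \cite{BK}. Our contribution is to restrict $F_a$ to this space, where the dimension of the image can be computed by hand.

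\subsection{Organization}
Section \ref{Section: Foundations} fixes notation, states the classical facts that we use, and proves two lemmas about $V_\alpha$. Theorem \ref{Theorem: Main} is proved in Section \ref{Subsection: Main}. Section \ref{Subsection: Exact} contains the proof of Theorem \ref{Theorem: Exact}, and Section \ref{Section: Examples} works out two examples. Neither of these last two is needed for Theorem \ref{Theorem: Main}. A list of notation appears at the end.

\section{Lie-theoretic foundations}\label{Section: Foundations}

\subsection{Conventions}\label{Subsection: Conventions}
Write $G$ for the adjoint group of $\g$. An element is \textit{regular} if its centralizer has dimension $r$, and $\greg=\g\setminus\gsing$ is the set of such elements. Choose homogeneous, algebraically independent generators $f_1,\ldots,f_r$ of $\C[\g]^G$. Their degrees satisfy $d_1+\cdots+d_r=b$. Put
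\[
F:=(f_1,\ldots,f_r):\g\rightarrow\C^r.
\]

Fix opposite Borel subalgebras $\bb=\h\oplus\uu$ and $\bb_-=\h\oplus\uu_-$, with roots $\Delta$, positive roots $\Delta_+$, and simple roots $\Pi$. For $\alpha\in\Pi$, choose root vectors $e_{\pm\alpha}\in\g_{\pm\alpha}$ so that $h_\alpha:=[e_\alpha,e_{-\alpha}]$ satisfies $\alpha(h_\alpha)=2$, and set
\[
e:=\sum_{\alpha\in\Pi}e_\alpha.
\]
Since a difference of two simple roots is never a root, we have $[e,e_{-\alpha}]=h_\alpha$.

We grade $\g=\bigoplus_{j\in\mathbb{Z}}\g^j$ by height. Thus $\g^0=\h$, and for $j\neq0$ the space $\g^j$ is the sum of the root spaces of height $j$. In particular, $e\in\g^1$. For each $\lambda\in\C^\times$, there is an element $t_\lambda\in G$ that acts on every $\g^j$ as multiplication by $\lambda^{-j}$.

\subsection{Some classical facts}\label{Subsection: Classical}
We use the following results of Kostant.
\begin{itemize}
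\item[(K1)] An element $x\in\g$ is regular if and only if $df_1(x),\ldots,df_r(x)$ are linearly independent \cite[Theorem 9]{Kostant63}. In this case $\ker dF(x)=[x,\g]$, as the right side lies in the left and both have codimension $r$.
\item[(K2)] All elements of $\h+e$ are regular \cite[Lemma 10]{Kostant63}, and every regular element is conjugate to one of them. The second statement holds because $F(\h+e)=F(\h)=F(\g)$, while regular elements with the same image under $F$ are conjugate \cite[Lemma 11 and Theorem 3]{Kostant63}.
\item[(K3)] The map $\ad_e$ is injective on $\uu_-$. Indeed, $e$ is the raising element of an $\sln_2$-triple whose semisimple element acts on $\g^j$ by $2j$ \cite[Section 5]{Kostant59}.
\end{itemize}

\subsection{The subspace $V_\alpha$ associated with $\alpha\in\Pi$}
Given a simple root $\alpha$, define
\[
\uu_-^\alpha:=\bigoplus_{\beta\in\Delta_+\setminus\{\alpha\}}\g_{-\beta}\qquad\text{and}\qquad V_\alpha:=\ker(\alpha)\oplus\uu_-^\alpha.
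\]
Then $V_\alpha$ is a graded subspace of $\bb_-$, and $\bb_-=V_\alpha\oplus\C h_\alpha\oplus\g_{-\alpha}$. Hence $\dim V_\alpha=b-2$.

\begin{lem}\label{Lemma: Singular}
We have $V_\alpha\subseteq\gsing$.
\end{lem}

\begin{proof}
The subspace $\uu_-^\alpha$ is an ideal of $\bb_-$, and $\ker(\alpha)$ commutes with $\h\oplus\g_{-\alpha}$. If $y\in V_\alpha$, then $\ad_y$ therefore maps $\bb_-$ into $\uu_-^\alpha$. This subspace has codimension $r+1$ in $\bb_-$, so the centralizer of $y$ has dimension at least $r+1$.
\end{proof}

No positive root other than $\alpha$ vanishes identically on $\ker(\alpha)$. We may thus fix an element
\begin{equation}\label{Equation: h}
h\in\ker(\alpha)\quad\text{with}\quad\beta(h)\neq0\text{ for all }\beta\in\Delta_+\setminus\{\alpha\}.
\end{equation}

\begin{lem}\label{Lemma: Bracket}
No non-zero homogeneous element of $V_\alpha$ lies in $[h+e,\g]$.
\end{lem}

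\begin{proof}
Suppose that $y=[h+e,z]$ is such an element. We have $y\in\bb_-$, $[h+e,\uu_-]\subseteq\bb_-$, and $[h+e,\bb]\subseteq\uu$, so we may discard the $\bb$-component of $z$. Then
\[
z=z_p+\cdots+z_q,\qquad z_j\in\g^j,\quad p\leq q\leq-1,\quad z_p\neq0\neq z_q.
\]
The component of $y$ in degree $q+1$ is $[e,z_q]$, which is non-zero by (K3). As $y$ is homogeneous, its component $[h,z_p]$ in degree $p$ must vanish. By \eqref{Equation: h}, this means that $z_p\in\g_{-\alpha}$. Hence $p=q=-1$ and $y=[e,z_p]\in\C h_\alpha$, contrary to $V_\alpha\cap\C h_\alpha=\{0\}$.
\end{proof}

\section{Critical values of Mishchenko--Fomenko systems}\label{Section: Critical values}

\subsection{The Mishchenko--Fomenko map}\label{Subsection: Map}
For $a\in\greg$, the components of $F_a:\g\rightarrow\C^b$ are the $b$ polynomials $f_{ij}^a$ determined by
\[
f_i(x+\lambda a)=f_i(a)\lambda^{d_i}+\sum_{j=0}^{d_i-1}f_{ij}^a(x)\lambda^j,\qquad i\in\{1,\ldots,r\}.
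\]
Differentiation with respect to $x$ gives
\begin{equation}\label{Equation: Differential}
df_i(x+\lambda a)=\sum_{j=0}^{d_i-1}\lambda^j\,df_{ij}^a(x).
\end{equation}
For $g\in G$, we have $F_{\Ad_g(a)}\circ\Ad_g=F_a$ and $\Sing^{\Ad_g(a)}=\Ad_g(\Sing^a)$. The set $F_a(\Sing^a)$ is thus unchanged when $a$ is conjugated. By (K2), we may assume from now on that
\[
a=s+e,\qquad s\in\h.
\]

\subsection{Codimension one or two}\label{Subsection: Main}

\begin{prop}\label{Proposition: Immersion}
Let $\alpha\in\Pi$, and let $h$ be as in \eqref{Equation: h}. Then $dF_a(h)$ is injective on $V_\alpha$. Consequently, $\overline{F_a(V_\alpha)}$ has dimension $b-2$.
\end{prop}

\begin{proof}
Assume that $dF_a(h)$ annihilates a non-zero $y\in V_\alpha$. Write $y=y_k+y_{k+1}+\cdots$ with $y_j\in V_\alpha\cap\g^{-j}$ and $y_k\neq0$. By \eqref{Equation: Differential}, we have $dF(h+\lambda s+\lambda e)(y)=0$ for all $\lambda$. Since $F$ is $G$-invariant, we may apply $t_\lambda$ to both the point and the tangent vector. This yields
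\[
dF(h+\lambda s+e)\big(\lambda^ky_k+\lambda^{k+1}y_{k+1}+\cdots\big)=0,\qquad\lambda\in\C^\times.
\]
Dividing by $\lambda^k$ and letting $\lambda\rightarrow0$, we find that $dF(h+e)(y_k)=0$. Now (K1) and (K2) give $y_k\in[h+e,\g]$, which contradicts Lemma \ref{Lemma: Bracket}.

We conclude that $F_a\big\vert_{V_\alpha}$ is an immersion at $h\in V_\alpha$, so that $\dim\overline{F_a(V_\alpha)}=\dim V_\alpha=b-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: Main}]
Lemma \ref{Lemma: Singular} gives $V_\alpha\subseteq\Sing^a$, so that $\dim\overline{F_a(\Sing^a)}\geq b-2$ by Proposition \ref{Proposition: Immersion}.

If $x\in\Sing^a$, then $x+\lambda a$ is singular for some $\lambda$. By (K1), there is a non-trivial relation $\sum_ic_i\,df_i(x+\lambda a)=0$, and \eqref{Equation: Differential} turns it into a non-trivial relation among the $df_{ij}^a(x)$. Thus $dF_a$ has rank at most $b-1$ at each point of $\Sing^a$. The algebraic form of Sard's theorem \cite[Proposition III.10.6]{Hartshorne} states that the points of rank at most $b-1$ have an image whose closure has dimension at most $b-1$. Hence $\dim\overline{F_a(\Sing^a)}\leq b-1$.
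\end{proof}

\subsection{The exact codimension}\label{Subsection: Exact}
Let $\delta(x)$ denote the coefficient of $T^r$ in $\det(T+\ad_x)$. This is an invariant polynomial, and it vanishes on $\gsing$. If $s'\in\h$, then $\ad_{s'+e}$ is triangular and
\begin{equation}\label{Equation: Discriminant}
\delta(s'+e)=\prod_{\beta\in\Delta}\beta(s').
\end{equation}
Triangularity also shows that $a=s+e$ is nilpotent exactly when $s=0$.

\begin{lem}\label{Lemma: Criterion}
If $\delta$ does not vanish identically on $a+V_\alpha$ for some $\alpha\in\Pi$, then $\overline{F_a(\Sing^a)}$ has codimension $1$.
\end{lem}

\begin{proof}
Since $\delta$ is a polynomial in the $f_i=f_{i0}^a$, we have $\delta=D\circ F_a$ for a polynomial $D$ on $\C^b$. This polynomial vanishes on $\overline{F_a(V_\alpha)}$ by Lemma \ref{Lemma: Singular}, but by hypothesis it does not vanish on the irreducible variety $\overline{F_a(V_\alpha+\C a)}$. The latter therefore contains the former properly, and has dimension at least $b-1$ by Proposition \ref{Proposition: Immersion}. As $V_\alpha+\C a\subseteq\Sing^a$, the claim follows from Theorem \ref{Theorem: Main}.
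\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem: Exact}]
Suppose first that $s\neq0$, and choose $\alpha\in\Pi$ with $\alpha(s)\neq0$. The affine hyperplane $s+\ker(\alpha)\subseteq\h$ misses the origin, so it lies in no root hyperplane. It thus contains a point $s'$ at which no root vanishes. Then $s'+e\in a+V_\alpha$, and Lemma \ref{Lemma: Criterion} applies by \eqref{Equation: Discriminant}.

Suppose next that $s=0$ and $\g\not\cong\sln_2(\C)^{\oplus r}$. There are then distinct $\alpha,\beta\in\Pi$ with $\alpha(h_\beta)\neq0$. Take any $s'\in\h$ at which no root vanishes, and put $c:=\alpha(s')/\alpha(h_\beta)$. We have
\[
\exp(c\,\ad_{e_{-\beta}})(s'+e)=e+(s'-c\,h_\beta)+\big(c\,\beta(s')-c^2\big)e_{-\beta}\in a+V_\alpha.
\]
By invariance and \eqref{Equation: Discriminant}, $\delta$ is non-zero at this point. Lemma \ref{Lemma: Criterion} applies again.

Suppose finally that $\g=\sln_2(\C)^{\oplus r}$ and that $a=(a_1,\ldots,a_r)$ is nilpotent. The components of $F_a$ generate the same algebra for every choice of $f_1,\ldots,f_r$, so $\dim\overline{F_a(\Sing^a)}$ is independent of that choice. We take $f_i(x_1,\ldots,x_r)=\tr(x_i^2)$, in which case $f_{i0}^a(x)=\tr(x_i^2)$ and $f_{i1}^a(x)=2\tr(a_ix_i)$. An element of $\g$ is singular precisely when one of its $r$ entries is zero. Each $x\in\Sing^a$ therefore has $x_i\in\C a_i$ for some $i$, and then $f_{i0}^a(x)=f_{i1}^a(x)=0$. It follows that $F_a(\Sing^a)$ lies in a union of $r$ subspaces of codimension $2$. By Theorem \ref{Theorem: Main}, its closure has codimension exactly $2$.
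\end{proof}

\section{Examples}\label{Section: Examples}
The following calculations display the sets $F_a(V_\alpha)$ and $F_a(V_\alpha+\C a)$ in low rank. The resulting codimensions agree with those found in \cite{CR1,CR2}.

\subsection{The case $\g=\sln_2(\C)$}
Here $b=2$, $V_\alpha=\{0\}$, and $\Sing^a=\C a$. With $f_1(x)=\tr(x^2)$, we get $F_a(\mu a)=\tr(a^2)\,(\mu^2,2\mu)$. The critical values form a parabola if $a$ is semisimple, and a point if $a$ is nilpotent. Both codimensions thus occur.

\subsection{The case $\g=\sln_3(\C)$}
Let $a=e$ be the upper-triangular nilpotent Jordan block, and let $\alpha$ be the first simple root. Here $b=5$, and $V_\alpha+\C a$ consists of the matrices
\[
x=\begin{pmatrix}t&\mu&0\\0&t&\mu\\u&v&-2t\end{pmatrix},
\]
with $V_\alpha$ given by $\mu=0$. For $f_1(x)=\tr(x^2)$ and $f_2(x)=\frac13\tr(x^3)$, one computes
\[
F_a(x)=\big(f_{10}^a,f_{11}^a,f_{20}^a,f_{21}^a,f_{22}^a\big)(x)=\big(6t^2+2\mu v,\ 2v,\ -2t^3-t\mu v+\mu^2u,\ 2\mu u-tv,\ u\big).
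\]
The restriction to $V_\alpha$ has rank $3=b-2$ wherever $t\neq0$. On $V_\alpha+\C a$, the rank is $4=b-1$ wherever $12tu+v^2\neq0$.

\section*{Notation}
\begin{itemize}
\item $r$, $b$: rank of $\g$ and dimension of a Borel subalgebra
\item $\g^j$: degree-$j$ part of the grading by height
\item $t_\lambda$: element of $G$ acting on $\g^j$ by $\lambda^{-j}$
\item $e$: sum of the simple root vectors $e_\alpha$
\item $V_\alpha$: sum of $\ker(\alpha)$ and all negative root spaces except $\g_{-\alpha}$
\item $h$: point of $\ker(\alpha)$ chosen in \eqref{Equation: h}
\item $F$, $F_a$: adjoint quotient map and Mishchenko--Fomenko map
\item $\Sing^a$: the set $\gsing+\C a$
\end{itemize}

\end{document}
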